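\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\empha}[1]{\textbf{\emph{#1}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}
\title{Weak Approximation over Function Fields\\ by Combs with Thick Teeth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a separably rationally connected variety over the function
field $K$ of a curve over $k$, with a rational point and a smooth
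projective model. We give a short proof of three theorems of Y.~Hu:
(1) weak approximation holds at places of good reduction when $k$ is
infinite and algebraic over a finite field; (2) it holds at a Zariski
dense set of places when $k$ is nonarchimedean local and some good
fiber has a single $R$-equivalence class; (3) $X(K)$ is Zariski dense
when $k$ is large. The proof deforms one comb, which has one
nonreduced tooth over each prescribed place and no other teeth.
\end{abstract}

\tableofcontents

\bigskip
\noindent{\bf Convention.} A \empha{variety} is separated,
geometrically integral and of finite type over its ground field.
Products without a subscript are taken over $k$. The affine coordinate
of $\PP^1$ is called $u$.

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve over a
field $k$, and put $K=k(C)$. Each closed point $p\in C$ gives a
completion $K_p$, whose valuation defines a topology on $X(K_p)$ for
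every $K$-variety $X$. One says that \empha{weak approximation} holds
at a set $\Omega$ of closed points when $X(K)$ is dense in
$\prod_{p\in\Omega}X(K_p)$. Our setting is that of \cite{Hu}.

\begin{prob}\label{prob}
Let $\cX$ be a smooth projective $k$-variety and $\pi:\cX\to C$ a
surjective morphism whose generic fiber $X$ is a smooth, separably
rationally connected $K$-variety. Suppose that $X(K)\neq\emptyset$,
and fix a section $\sigma$ of $\pi$. Call a closed point $p$
\empha{of good reduction} if $\cX_p$ is smooth and separably
rationally connected. At which sets of such points does $X$ satisfy
weak approximation?
\end{prob}

Over an algebraically closed field, Koll\'ar, Miyaoka and Mori
\cite{KMM} found sections through given points of good fibers, and
Hassett and Tschinkel \cite{HT} proved weak approximation at all
points of good reduction. Roth and Starr \cite{RS} gave a second
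proof, which also reaches some bad fibers. For approximation at all
places, see the recent analytic work of Wu \cite{Wu} over $\mathbb R$
and $\mathbb C$ and the references there, and the work of Starr and
Tian over algebraically closed fields announced in
\cite[Remark~2.3]{CT}.

For other ground fields, Hu combined the method of \cite{HT} with
results of Koll\'ar and Szab\'o on rational curves. We reprove Hu's
two main theorems and the accompanying density theorem
\cite[Theorems~1--3]{Hu}.

\begin{thm}\label{thm1}
In Problem~$\ref{prob}$, suppose that $k$ is an infinite algebraic
extension of a finite field, or more generally a perfect PAC field.
Then weak approximation holds for $X$ at the set of all points of good
reduction.
\end{thm}

\begin{thm}\label{thm2}
In Problem~$\ref{prob}$, suppose that $k$ is a nonarchimedean local
field and that $\cX_{p_0}(k)$ is a single $R$-equivalence class for
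some $p_0\in C(k)$ of good reduction. Then weak approximation holds
for $X$ at a set $W\subseteq C(k)$ that is Zariski dense in $C$.
\end{thm}

\begin{thm}\label{thm3}
In Problem~$\ref{prob}$, suppose that $k$ is large. Then $X(K)$ is
Zariski dense in $X$.
\end{thm}

The applications to cubic hypersurfaces in \cite[\S5]{Hu} are not
treated here.

The argument of \cite{HT} and \cite{Hu} is an induction on the order
of approximation. At each stage one passes to an iterated blowup of
$\cX$ and builds chains of rational curves through the exceptional
divisors. One also attaches many auxiliary rational curves, at general
points and in general directions, to remove the obstruction to
deforming the section. Roth and Starr avoid the induction by allowing
nonreduced combs, which a criterion of Hassett produces from rational
curves over $K_p$, if necessary after multiplying by $\PP^1$
\cite[\S1]{RS}. Theirs is the closest earlier approach, and these ideas
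come from it. They still need the auxiliary teeth, and they compare
local and global deformations through an algebraic stack of
pseudo-ideal sheaves.

Our observation is that \emph{the nonreduced tooth carrying the
prescribed jet can itself remove the obstruction}. A tooth of
thickness $N$ leaves the section in a direction $\xi$ that is defined
modulo $z^N$, where $z$ is a uniformizer. If
$\xi=(z^m,z^{2m},\dots,z^{dm})$ with $d=\dim X$ and $N\gg m\gg0$, the
obstruction vanishes by Serre duality and a comparison of orders of
vanishing. This is a version, concentrated at one point, of the use of
general tangent directions by Graber, Harris and Starr
\cite[Lemmas~2.5 and~2.6]{GHS}. A single deformation in a Hilbert
scheme then suffices, with no blowups and no auxiliary teeth. As in
\cite{Hu}, we quote the existence of very free curves through given
rational points of a fiber. We use no earlier result on approximation
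of sections or on smoothing of combs.

\section{Background on Curves and Fields}

\subsection{Very free curves and Hilbert schemes}

\begin{defn}
A morphism $g:\PP^1\to Y$ to a smooth variety of positive dimension is
\empha{very free} if $g^*T_Y$ is a sum of line bundles of degree
$\ge1$. We say that $g$ \empha{joins} $g(0)$ to $g(\infty)$. A smooth
projective $Y$ of positive dimension is \empha{separably rationally
connected} if it has a very free curve over an algebraic closure of
the ground field \cite[IV.3.7]{Kol}.
\end{defn}

We use the following basic fact of deformation theory
\cite[\S3.2]{Ser}. Let $Z$ be a regularly embedded closed subscheme,
not necessarily reduced, of a projective $k$-scheme $Y$, and let $\sN$
be its normal bundle. Then the tangent space of $\Hilb(Y)$ at $[Z]$ is
$H^0(Z,\sN)$, and $\Hilb(Y)$ is smooth over $k$ at $[Z]$ if
$H^1(Z,\sN)=0$.

\subsection{Joining rational points}

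\begin{defn}
A field $F$ is \empha{PAC} if all $F$-varieties have $F$-points. It is
\empha{large} if the $F$-points of a smooth $F$-variety are Zariski
dense as soon as there is one. On the $F$-points of a projective
variety $Y$, \empha{$R$-equivalence} is the equivalence relation
generated by $g(0)\sim g(\infty)$ for all $F$-morphisms
$g:\PP^1\to Y$.
\end{defn}

Infinite algebraic extensions of finite fields are perfect and PAC.
Local fields and PAC fields are large. Being PAC and being large both
pass to finite extensions. See \cite[\S11.2]{FJ} and \cite[\S1]{Pop}.

\begin{thm}\label{quoted}
Let $Y$ be a smooth, projective, separably rationally connected
variety of dimension $\ge3$ over a field $F$, and let $x,y\in Y(F)$ be
distinct.

$(\mathrm{i})$ {\rm(Koll\'ar--Szab\'o, \cite[Theorem~16]{KS})} If $F$
is perfect, there is a nonempty smooth geometrically irreducible
locally closed subscheme of $\Hilb(Y)$ whose points are smooth
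rational curves through $x$ and $y$ on which $T_Y$ is ample.

$(\mathrm{ii})$ {\rm(Koll\'ar, \cite[Theorem~23]{Kol2})} If $F$ is
large and $x,y$ are $R$-equivalent, there is a smooth rational curve
over $F$ through $x$ and $y$ on which $T_Y$ is ample.
\end{thm}

\begin{coro}\label{join}
Let $Y$ be a smooth, projective, separably rationally connected
$F$-variety of positive dimension, and let $x,y\in Y(F)$, possibly
equal. Suppose that $F$ is perfect and PAC, or that $F$ is large and
$x,y$ are $R$-equivalent. Then a very free curve defined over $F$
joins $x$ to $y$.
\end{coro}

\begin{proof}
Take $a\neq b$ in $\PP^2(F)$. In both cases Theorem~\ref{quoted} gives
a very free curve over $F$ in $Y\times_F\PP^2$ joining $(x,a)$ to
$(y,b)$. Project it to $Y$.
\end{proof}

\section{Combs with Thick Teeth}

\subsection{The approximation data}\label{data}

In this section $k$ is any field. The theorems are trivial if $X$ is a
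point, so we assume from now on that $d=\dim X\ge1$. Let $\cX^\circ$
be the smooth locus of $\pi$. It contains $\sigma(C)$, since
$d\pi\circ d\sigma$ is the identity. Put
\[
T=T_{\cX^\circ/C}\,,\qquad V=\sigma^*T\,.
\]

By properness, points of $X(K_p)$ are the same as \empha{formal
sections}, that is, $C$-morphisms
$\widehat s_p:\Spec\widehat{\sO}_{C,p}\to\cX$. The formal sections
congruent to $\widehat s_p$ modulo $\fm_p^N$ form a basis of its
neighborhoods as $N$ varies. Fix a nonempty finite set $P$ of points
of good reduction, also regarded as a reduced divisor, and formal
sections $\widehat s_p$ for $p\in P$. We assume:
\begin{itemize}
\item[$(*)$] for each $p\in P$, a very free curve
$g_p:\PP^1_{\kappa(p)}\to\cX_p$ joins $\sigma(p)$ to
$\widehat s_p(p)$.
\end{itemize}
We seek a section congruent to every $\widehat s_p$ modulo $\fm_p^N$.
We are free to increase $N$.

\subsection{Construction of the comb}

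We first choose the direction in which each tooth leaves $\sigma$. Put
$L=\omega_C(P)$.

\begin{lemma}\label{direction}
For each $p\in P$ there is a germ $\xi_p\in\fm_pV_p$ such that the
following holds for all large $N$. If
$\alpha\in H^0(C,V^\vee\otimes L)$ and $a\in H^0(C,L)$ satisfy
\[
\alpha(\xi_p)+a\in\fm_p^NL_p\,,
\]
then $\alpha=0$ and $a=0$.
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer at $p$ and $e_1,\dots,e_d$ a basis of the
stalk $V_p$. As $\alpha$ and $a$ vary, the germs $\alpha(e_i)$ and $a$
stay in a finite-dimensional $k$-subspace of $L_p$. So there is
$m\ge1$ such that those which are nonzero vanish to order less than
$m$. Put
\[
\xi_p=z^me_1+z^{2m}e_2+\dots+z^{dm}e_d\,,
\]
and let $N\ge(d+1)m$. The nonzero terms of
$a+\sum_i z^{im}\alpha(e_i)$ have pairwise distinct orders, all less
than $N$. Hence the sum lies in $\fm_p^NL_p$ only if every term is
zero.
\end{proof}

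Fix such germs $\xi_p$ and an $N$ that is large enough for all of
them. Put $A_p=\sO_{C,p}/\fm_p^N$ and $h_p(u)=g_p(u^2)$. The curve
$h_p$ joins the same points as $g_p$, its derivative at $0$ is zero,
and $h_p^*T$ is a sum of line bundles of degree $\ge2$.

\begin{lemma}\label{tooth}
The curve $h_p$ extends to a $C$-morphism
$f_p:\PP^1_{A_p}\to\cX^\circ$ such that, over $A_p$,
\[
f_p(0)=\sigma\,,\qquad
\frac{\partial f_p}{\partial u}(0)=\xi_p\,,\qquad
f_p(\infty)=\widehat s_p\,.
\]
\end{lemma}

\begin{proof}
The three conditions prescribe $f_p$ on the relative divisor
$S=2[0]+[\infty]$. They are satisfied by $h_p$ modulo $\fm_p$, because
$\xi_p\in\fm_pV_p$. Since $\cX^\circ\to C$ is smooth, a solution
modulo $\fm_p^n$ lifts locally on $\PP^1$ to a solution modulo
$\fm_p^{n+1}$, and these lifts form a torsor under
$h_p^*T(-S)\otimes\fm_p^n/\fm_p^{n+1}$. This bundle is a sum of line
bundles of degree $\ge-1$. Its $H^1$ vanishes, so a global lift
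exists.
\end{proof}

Let $D=NP=\coprod_p\Spec A_p$. On the surface $C\times\PP^1$ consider
the divisors
\[
C_0=C\times\{0\}\,,\qquad \Theta=D\times\PP^1\,,\qquad
\Gamma=C_0+\Theta\,.
\]
Thus $\Gamma$ is a \empha{comb} with handle $C_0$ and thick teeth
$\Theta$. Near $(p,0)$ its equation is $z^Nu=0$. As
$(z^Nu)=(z^N)\cap(u)$, it is obtained by gluing $C_0$ and $\Theta$
along $D\times\{0\}$. So $\sigma$ and the $f_p$ define a $C$-morphism
$f:\Gamma\to\cX^\circ$. Put
\[
\cY=\cX\times\PP^1\,,\qquad
\rho=\pi\times\mathrm{id}:\cY\longrightarrow C\times\PP^1\,.
\]
The map $(f,u):\Gamma\to\cY$ is a section of $\rho$ over $\Gamma$ with
values in the smooth locus of $\rho$. We call its image $Z$ and
identify $Z$ with $\Gamma$. Both inclusions
$Z\subset\rho^{-1}(\Gamma)\subset\cY$ are regular embeddings.
Therefore $Z$ is regularly embedded in $\cY$, and its normal bundle
$\sN$ is an extension
\begin{equation}\label{normal}
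0\longrightarrow f^*T\longrightarrow\sN\longrightarrow
\sO_\Gamma(\Gamma)\longrightarrow0\,.
\end{equation}

\subsection{Vanishing of the obstruction}

A twist by $(n)$ will mean a twist by the pullback of
$\sO_{\PP^1}(n)$. It is trivial on $C_0$.

\begin{lemma}\label{vanishing}
We have $H^1(Z,\sN(-1))=0$, and $\sN(-1)$ is generated by its global
sections at each point $(p,0)$ with $p\in P$.
\end{lemma}

\begin{proof}
The ideal of $C_0$ in $\Gamma$ is $\sO_\Theta(-1)$, which gives an
exact sequence
\[
0\longrightarrow\sN(-2)|_\Theta\longrightarrow\sN(-1)
\longrightarrow\sN|_{C_0}\longrightarrow0\,.
\]

Consider first the teeth. By \eqref{normal}, the restriction of $\sN$
to $\{p\}\times\PP^1$ is an extension of $\sO(1)$ by $h_p^*T$, so its
twist by $(-2)$ has no $H^1$. Filtering by powers of $\fm_p$, we get
$H^1(\Theta,\sN(-2)|_\Theta)=0$. Hence every section of $\sN|_{C_0}$
lifts to $\sN(-1)$, and the two sheaves have the same $H^1$. Both
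assertions will therefore follow from $H^1(C,\sN|_{C_0}(-P))=0$. By
Serre duality, this means
\begin{equation}\label{dual}
H^0(C,\sN^\vee|_{C_0}\otimes L)=0\,.
\end{equation}

The handle $C_0\subset\cY$ is the section $(\sigma,0)$ of $\cY\to C$,
so its conormal bundle is $V^\vee\oplus\sO_C$. The inclusion of ideals
$\sI_Z\subset\sI_{C_0}$ gives a map of vector bundles
\[
\sN^\vee|_{C_0}=\sI_Z/\sI_Z\sI_{C_0}\longrightarrow
\sI_{C_0}/\sI_{C_0}^2=V^\vee\oplus\sO_C\,,
\]
which sends a function to its differential along the fibers of
$\cY\to C$. It is an isomorphism outside $P$, hence injective as a map
of sheaves. If a local function $\varphi$ vanishes on $Z$, then
$\varphi(f_p(u),u)=0$ over $A_p$. Differentiating at $u=0$ shows that
the image $(\alpha,a)$ of $\varphi$ satisfies
\[
\alpha(\xi_p)+a\equiv0\pmod{\fm_p^N}\,.
\]
So a global section of $\sN^\vee|_{C_0}\otimes L$ maps to a pair
$(\alpha,a)$ as in Lemma~\ref{direction}. That pair is zero, which
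proves \eqref{dual}.
\end{proof}

\section{Proofs of the Theorems over Large Fields}

\begin{prop}\label{main}
Let $k$ be large, and let $P$ and $(\widehat s_p)_{p\in P}$ be as in
$\S\ref{data}$, satisfying $(*)$. Then for every $N$ there is a
section $s$ of $\pi$ with $s\equiv\widehat s_p\pmod{\fm_p^N}$ for all
$p\in P$.
\end{prop}

\begin{proof}
Increase $N$ if necessary and construct $Z\subset\cY$ as above. The
divisor $\cY_\infty=\cX\times\{\infty\}$ cuts out on $Z$ a Cartier
divisor $\Delta\cong D$. By Lemma~\ref{tooth}, $\Delta$ is the union
of the prescribed jets $\widehat s_p(\Spec A_p)$. It is regularly
embedded in $\cY_\infty$ with normal bundle $\sN|_\Delta$.

We first deform $Z$ while keeping $\Delta$ fixed. The equation of
$\cY_\infty$ is not a zero divisor on $Z$, so
$Z'\mapsto Z'\cap\cY_\infty$ defines a morphism $r$ from a
neighborhood of $[Z]$ in $\Hilb(\cY)$ to $\Hilb(\cY_\infty)$. Its
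differential at $[Z]$ is the restriction map
$H^0(\sN)\to H^0(\sN|_\Delta)$. Apply Lemma~\ref{vanishing} to
\[
0\longrightarrow\sN(-1)\longrightarrow\sN\longrightarrow
\sN|_\Delta\longrightarrow0\,.
\]
As $\Delta$ is finite, all three sheaves have vanishing $H^1$. So the
two Hilbert schemes are smooth at $[Z]$ and $[\Delta]$ respectively,
and $dr$ is surjective. The fiber $r^{-1}([\Delta])$ is therefore
smooth at the $k$-point $[Z]$, with tangent space $H^0(\sN(-1))$.

Let $H$ be a smooth connected open neighborhood of $[Z]$ in this
fiber. It has a $k$-point, so it is geometrically integral. In a flat
proper family, being a closed embedding and being a Cartier divisor
are open conditions. After shrinking $H$, we may thus assume that
$\rho$ maps the family $(Z_b)_{b\in H}$ isomorphically onto a flat
family of Cartier divisors $\Gamma_b$ in $C\times\PP^1$. Like
$\Gamma$, each $\Gamma_b$ has degree $1$ on the fibers of
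$C\times\PP^1\to C$ and meets $C\times\{\infty\}$ exactly in
$D\times\{\infty\}$.

Next we find a member without teeth. For $p\in P$, let
$H_p\subseteq H$ be the closed subscheme where $\Gamma_b$ contains
$\{p\}\times\{0\}$. A tangent vector $v\in H^0(\sN(-1))$ moves
$\Gamma$ by its image in $H^0(\sO_\Gamma(\Gamma))$ under
\eqref{normal}. If $v$ is tangent to $H_p$, this image vanishes at
$(p,0)$. By Lemma~\ref{vanishing} and the surjectivity in
\eqref{normal}, there is a $v$ for which it does not. Hence
$H_p\neq H$. Since $k$ is large, we can choose $b\in H(k)$ outside all
the $H_p$.

The divisor $\Gamma_b$ contains no fiber $\{c\}\times\PP^1$: it misses
$(c,0)$ if $c\in P$, and it misses $(c,\infty)$ if $c\notin P$. So
$Z_b\cong\Gamma_b\to C$ is finite and flat of degree $1$, that is, an
isomorphism. Its inverse, followed by the projection $\cY\to\cX$, is a
section $s$ of $\pi$. Since $Z_b$ contains $\Delta$, this section has
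the prescribed jets.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm1}$]
The field $k$ is large, and every residue field $\kappa(p)$ is perfect
and PAC. By Corollary~\ref{join}, condition $(*)$ holds for all formal
sections at any finite set of points of good reduction. Apply
Proposition~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm2}$]
Let $M$ be the $C$-scheme of very free curves $g$ in the smooth fibers
of $\pi$. The evaluation map
\[
e:M\longrightarrow\cX\times_C\cX\,,\qquad g\mapsto(g(0),g(\infty))\,,
\]
is smooth, because $H^1(\PP^1,g^*T(-2))=0$ (see \cite[II.1.7]{Kol}).
So $e(M(k))$ is open in the compact space $(\cX\times_C\cX)(k)$, and
its complement has compact image $B\subseteq C(k)$. By
Corollary~\ref{join}, $p_0\notin B$. Thus $W=C(k)\setminus B$ is a
nonempty open subset of $C(k)$, hence infinite and Zariski dense. For
$p\in W$, any two $k$-points of $\cX_p$ are joined by a very free
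curve over $k$. So $(*)$ always holds for $P\subseteq W$, and
Proposition~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm3}$]
Choose a point $p$ of good reduction; one exists by
\cite[IV.3.11]{Kol}. The field $\kappa(p)$ is large, so
Corollary~\ref{join} gives a very free curve joining $\sigma(p)$ to
itself. By Proposition~\ref{main}, the closure of $X(K)$ in $X(K_p)$
contains every formal section through $\sigma(p)$. These form a
nonempty open subset of $X(K_p)$. Since $X$ is smooth and
geometrically integral, such a subset is Zariski dense, and so is
$X(K)$.
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[CT]{CT} Y.~Cao and Z.~Tian, \emph{Integral Hodge/Tate
conjecture of quotients via weak approximation}, arXiv:2611.32494.

\bibitem[FJ]{FJ} M.~Fried and M.~Jarden, \emph{Field Arithmetic},
3rd ed., Springer, 2008.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families
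of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16}
(2003), 57--67.

\bibitem[HT]{HT} B.~Hassett and Yu.~Tschinkel, \emph{Weak
approximation over function fields}, Invent. Math. \textbf{163}
(2006), 171--190.

\bibitem[Hu]{Hu} Y.~Hu, \emph{Weak approximation over function fields
of curves over large or finite fields}, Math. Ann. \textbf{348}
(2010), 357--377; arXiv:0907.2529.

\bibitem[Ko1]{Kol} J.~Koll\'ar, \emph{Rational Curves on Algebraic
Varieties}, Springer, 1996.

\bibitem[Ko2]{Kol2} J.~Koll\'ar, \emph{Specialization of zero cycles},
Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708;
arXiv:math/0205148.

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori,
\emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1}
(1992), 429--448.

\bibitem[KS]{KS} J.~Koll\'ar and E.~Szab\'o, \emph{Rationally
connected varieties over finite fields}, Duke Math. J. \textbf{120}
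(2003), 251--267; arXiv:math/0203220.

\bibitem[Po]{Pop} F.~Pop, \emph{Embedding problems over large fields},
Ann. of Math. \textbf{144} (1996), 1--34.

\bibitem[RS]{RS} M.~Roth and J.~Starr, \emph{A local-global principle
for weak approximation on varieties over function fields},
arXiv:0908.0096.

\bibitem[Se]{Ser} E.~Sernesi, \emph{Deformations of Algebraic
Schemes}, Springer, 2006.

\bibitem[Wu]{Wu} P.~Wu, \emph{Approximation of sections over real
curves}, arXiv:2611.41331.

\end{thebibliography}
\end{document}
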